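\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsbsy}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Analytic classification of parabolic Dulac germs]{A short proof of the analytic classification\\ of parabolic Dulac germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marde\v si\'c and Resman that, within a formal class, \emph{parabolic generalized Dulac germs} are analytically classified by their sequences of \emph{horn maps}. One explicit integral conjugates the germ to $W\mapsto W+1+o(W^{-2})$ on a whole standard quadratic domain, and the classical argument for analytic germs then applies. The proof uses neither transseries nor summation methods, and it needs only the leading term of $f-\mathrm{id}$.
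\end{abstract}

\maketitle

\section{Introduction}

Limit cycles of a planar analytic vector field near a polycycle correspond to isolated fixed points of the first return map. For a hyperbolic polycycle, this map is in general not analytic at the origin. It has, however, a power-logarithmic asymptotic expansion \cite{Dulac}, and it extends to a large part of the Riemann surface of the logarithm, a \emph{standard quadratic domain} \cite{Il}. Germs with these two properties are known as \emph{Dulac germs}.

Parabolic germs that are analytic at the origin were classified by \'Ecalle \cite{Ec} and Voronin \cite{Vo}. Their moduli are finitely many \emph{horn maps}, which compare the Fatou coordinates on neighboring petals. The main theorem of Marde\v si\'c and Resman \cite[Theorem~B]{MR} extends this classification to parabolic Dulac germs, and to the larger class of \emph{parabolic generalized Dulac germs}. There are now infinitely many petals and horn maps. The realization of these moduli is studied in \cite{MR2}.

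The difficulty is that the natural chart at infinity only gives $w\mapsto w+1+O(1/\log|w|)$, and this error is not summable along orbits. In \cite{MR}, following \cite{MRRZ2}, it is removed by solving the Abel equation in transseries and summing the unbounded blocks of the solution, separately on each petal. This requires $\log$-Gevrey classes and integral summability.

Here we remove the error by one formula. If the germ is $w\mapsto w+u(w)$, we put
\begin{equation}\label{eq:intro}
W=\int^w\frac{1+u'/2}{u}\,dw .
\end{equation}
Cauchy's estimates and Taylor's formula show that the germ becomes $W\mapsto W+1+o(W^{-2})$. Since \eqref{eq:intro} involves the germ itself and not its expansion, $W$ is one function on the whole domain, and the estimate is uniform over all petals. The Fatou coordinates are then the usual limits of translated iterates, and their horn maps are tangent to the identity. This forces the infinitely many constants in the identification of the moduli to reduce to a single one, so the sectorial conjugacies glue with a uniform bound.

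The ingredients have a history. According to \cite{PZ}, the idea of comparing $f$ with the flow of $(f(z)-z)\frac{d}{dz}$ is due to Douady, and its refinement by the form $\frac{(f'-1)\,dz}{(f-z)\log f'}$ is due to Buff and was developed by Ch\'eritat. The integrand in \eqref{eq:intro} is Buff's form, truncated at first order in $u'$. For the Abel equation without analyticity at the fixed point, see also Szekeres \cite{Sz}. The limit formula for Fatou coordinates is classical \cite[\S10]{Mi}, and the gluing is that of \cite{Vo,MR}. The chart $w$ and the uniqueness argument by Liouville's theorem appear in \cite{MR}, where the latter is credited to Teyssier. For \emph{prenormalized} germs, a uniform comparison of the Fatou coordinates with one global function, given by the normal form, is made in \cite{MR2}. Our contribution is the observation that \eqref{eq:intro} supplies such a function for every germ, so that the formal theory can be left out.

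The proof of the classification occupies Sections~\ref{sec:chart}--\ref{sec:B} and uses only elementary complex analysis. The Appendix is not needed for it. There we recover the asymptotic expansion of the Fatou coordinates given in \cite[Theorem~A]{MR}. The description of the expansions of conjugacies by iterated integrals, also given in \cite{MR}, is not part of the classification theorem, and we neither use nor reprove it.

\section{Main definitions}\label{sec:def}

Let $\mathcal R$ be the Riemann surface of the logarithm, with the logarithmic chart $\zeta=-\log z$, and put $\bl:=1/\zeta$. A \emph{standard quadratic domain} \cite{Il} is given in this chart by
\begin{equation}\label{eq:sqd}
\kappa\big(\{\re\xi>0,\ |\xi|>R\}\big),\qquad \kappa(\xi)=\xi+C(\xi+1)^{1/2},\quad C,R>0.
\end{equation}
Two functions define the same \emph{germ} if they agree on some such domain. Unless a sector or a petal is specified, $o(\cdot)$ and $O(\cdot)$ are \emph{uniform} on some standard quadratic domain, as $|z|\to0$. A product $z(1+\varepsilon)$, with $z\in\mathcal R$ and $|\varepsilon|<1$, is regarded as a point of $\mathcal R$ by means of the principal value of $\log(1+\varepsilon)$. Thus a map $z+o(z)$ reads $\zeta+o(1)$ in the logarithmic chart.

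\begin{defi}\label{def:type}
Let $\alpha>1$ and $m\in\mathbb Z$. A holomorphic germ $f$ on a standard quadratic domain is \emph{parabolic of type $(\alpha,m)$} if
\begin{equation}\label{eq:type}
f(z)=z-z^\alpha\bl^m\big(1+o(1)\big).
\end{equation}
Throughout the paper, $p:=\alpha-1$.
\end{defi}

A normalized \emph{parabolic generalized Dulac germ} \cite[Definition~2.3]{MR} preserves the ray $\arg z=0$, satisfies
$$
|f(z)-z+z^\alpha\bl^m|\le c\,|z^\alpha\bl^{m+1}|
$$
on a standard quadratic domain, and has on each petal an expansion of a kind recalled in the Appendix. Since $|\bl|\le1/\re\zeta$, it is parabolic of type $(\alpha,m)$. This is the only property that we use. The word \emph{normalized} refers to the coefficient $-1$, to which any negative coefficient is reduced by a homothety.

The formal class of such a germ is a triple $(\alpha,m,\rho)$, $\rho\in\mathbb R$, see \cite{MRRZ1}. By \cite[Definition~2.4]{MR}, two normalized germs $f$, $g$ are \emph{analytically conjugated} if they have the same formal class and $g=\varphi^{-1}\circ f\circ\varphi$ for a germ of a diffeomorphism $\varphi(z)=z+o(z)$ of a standard quadratic domain.

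\begin{defi}[Petals and Fatou coordinates]\label{def:fatou}
Let $k\in\mathbb Z$. A \emph{$k$-sector} is a set $\{|\arg z-k\pi/p|<\theta,\ |z|<r\}$ with $0<\theta<\pi/p$. A property holds \emph{on $k$-sectors} if it holds for every such $\theta$ and for sufficiently small $r=r(\theta)$. A \emph{$k$-petal} is a domain in $\mathcal R$ that contains a $k$-sector for every such $\theta$, and on which $\limsup_{z\to0}|\arg z-k\pi/p|\le\pi/p$.

A \emph{Fatou coordinate} of $f$, on a $k$-petal or on $k$-sectors, is a holomorphic solution of the Abel equation $\Psi\circ f=\Psi+1$ which is $O(z^{-N})$ on $k$-sectors for some $N$.
\end{defi}

A solution with a power-logarithmic asymptotic expansion satisfies this growth condition. Hence the coordinates used in \cite{MR} are Fatou coordinates in our sense.

\section{Main theorems}

Theorem~A collects the facts about the dynamics that the classification requires.

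\begin{thmA}[Petals and Fatou coordinates]
Let $f$ be parabolic of type $(\alpha,m)$.
\begin{enumerate}
\item There are $k$-petals $V_k$, $k\in\mathbb Z$, whose union contains a standard quadratic domain. The petal $V_k$ is invariant under $f$ for even $k$ and under $f^{-1}$ for odd $k$. The corresponding orbits tend to $0$ tangentially to the ray $\arg z=k\pi/p$.
\item On $V_k$ there is an injective Fatou coordinate $\Psi_k\sim\frac1pz^{-p}\bl^{-m}$. Every Fatou coordinate of $f$ on $k$-sectors differs from $\Psi_k$ by a constant.
\item Let $g$ be of the same type. The holomorphic solutions $\varphi(z)=z+o(z)$ of $f\circ\varphi=\varphi\circ g$ on $k$-sectors are exactly the maps $(\Psi_k^f)^{-1}\circ(\Psi_k^g+c)$, $c\in\mathbb C$.
\end{enumerate}
\end{thmA}

Choose one Fatou coordinate on each petal. In the notation of \cite{MR}, call it $\Psi_+^j$ on $V_{2j}$ and $\Psi_-^j$ on $V_{2j-1}$. The \emph{horn maps} of $f$ are defined, for small $t$ and $j\in\mathbb Z$, by
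\begin{equation}\label{eq:horn}
h_0^j(t)=e^{-2\pi i\,\Psi_+^{j-1}\circ(\Psi_-^j)^{-1}\left(-\frac{\log t}{2\pi i}\right)},\qquad
h_\infty^j(t)=e^{2\pi i\,\Psi_-^{j}\circ(\Psi_+^j)^{-1}\left(\frac{\log t}{2\pi i}\right)}.
\end{equation}
By the uniqueness in Theorem~A\,(2), for generalized Dulac germs these are the horn maps of \cite{MR}, whichever petals are used.

\begin{thmB}[Analytic classification]
Let $f$ and $g$ be parabolic of the same type $(\alpha,m)$, with horn maps $(h_0^j,h_\infty^j)_{j\in\mathbb Z}$ and $(\tilde h_0^j,\tilde h_\infty^j)_{j\in\mathbb Z}$.
\begin{enumerate}
\item The horn maps are germs of analytic diffeomorphisms of $(\mathbb C,0)$. For a suitable choice of Fatou coordinates, they are tangent to the identity and converge on discs of radii
\begin{equation}\label{eq:radii}
R_j\ge K_1e^{-Ke^{C\sqrt{|j|}}},\qquad j\in\mathbb Z,
\end{equation}
for some $K_1,K,C>0$.
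\item For any choice of Fatou coordinates, the following are equivalent:
\begin{enumerate}
\item $g=\varphi^{-1}\circ f\circ\varphi$ for a germ of a diffeomorphism $\varphi(z)=z+o(z)$ of a standard quadratic domain;
\item there are $a_j,b_j\in\mathbb C^*$ such that, as germs at $t=0$,
\begin{equation}\label{eq:equiv}
h_0^j(t)=a_{j-1}\,\tilde h_0^j(b_jt),\qquad h_\infty^j(t)=b_j\,\tilde h_\infty^j(a_jt),\qquad j\in\mathbb Z.
\end{equation}
\end{enumerate}
\end{enumerate}
In particular, two normalized parabolic generalized Dulac germs of the same formal class $(2,m,\rho)$ are analytically conjugated if and only if their horn maps satisfy \eqref{eq:equiv} for some $a_j,b_j\in\mathbb C^*$.
\end{thmB}

The last assertion is \cite[Theorem~B]{MR}. Note that $\rho$ does not occur in (2). This agrees with \cite[Example~1]{MR}, where two germs with different $\rho$ satisfy (a).

\section{A global approximate Fatou coordinate}\label{sec:chart}

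We first replace \eqref{eq:sqd} by simpler domains. For $C\ge1$ and $\zeta=x+iy$, put
$$
Q_C:=\big\{x+iy:\ x>C\sqrt{1+|y|}\big\},\qquad D_\zeta:=\{\xi:\ |\xi-\zeta|\le x/2\}.
$$
The domain $Q_C$ is simply connected, and on it $x>C$ and $1+|y|<x^2/C^2$. Moreover,
\begin{equation}\label{eq:disc}
D_\zeta\subset Q_C\quad\text{for }\zeta\in Q_{4C^2}.
\end{equation}
Indeed, on $D_\zeta$ we then have $\re\xi\ge x/2$ and $1+|\im\xi|\le1+|y|+x/2<x^2/(4C^2)$.

\begin{lem}\label{lem:dom}\
\begin{enumerate}
\item Every $Q_C$ contains a standard quadratic domain, and conversely.
\item The holomorphic germs $\sigma(\zeta)=\zeta+o(\re\zeta)$ form a group under composition, and they satisfy $\sigma'=1+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\kappa$ be as in \eqref{eq:sqd}. If $\re\xi>0$ and $|\xi|>C^2$, then $\re\kappa(\xi)>C|\xi+1|^{1/2}/\sqrt2$ and $1+|\im\kappa(\xi)|\le3|\xi+1|$. Hence $\kappa(\xi)\in Q_{C/\sqrt6}$. Conversely, let $\zeta\in Q_{C'}$. Then $|\xi+1|\le3x^2/C'$ on $D_\zeta$. For large $C'$, we get $|\kappa(\xi)-\xi|<x/2$ and $\re\xi>R$ on $D_\zeta$, so $\zeta$ belongs to \eqref{eq:sqd} by Rouch\'e's theorem.

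(2) Take any $C$ so large that $|\sigma(\xi)-\xi|\le\frac14\re\xi$ on $Q_C$, and let $\zeta\in Q_{4C^2}$. Then $\sigma(\zeta)\in D_\zeta\subset Q_C$, so these germs can be composed. Cauchy's estimate on $D_\zeta$ gives $\sigma'=1+o(1)$. Since $|\sigma(\xi)-\xi|\le3x/8$ on $D_\zeta$, the equation $\sigma(\xi)=\zeta$ has exactly one solution in $D_\zeta$, and it is simple, by Rouch\'e's theorem. Any solution in $Q_C$ satisfies $\re\xi\le4x/3$, so $|\xi-\zeta|\le x/3$ and it lies in $D_\zeta$. Thus $\sigma$ has a holomorphic inverse germ, and $\sigma^{-1}(\zeta)-\zeta=\xi-\sigma(\xi)=o(x)$.
\end{proof}

Dilations also preserve the family $(Q_C)_C$, up to inclusions. Put
$$
w:=\tfrac1p\,z^{-p}\bl^{-m},\qquad \log w=p\zeta+m\log\zeta-\log p .
$$
Since $|\zeta|\le x+x^2$ on $Q_C$, the germ $\frac1p\log w$ belongs to the group of Lemma~\ref{lem:dom}. Therefore $w$ is a chart, in which we may take the sets $\{\log w\in Q_C\}$ as quadratic domains. The same holds for any holomorphic function of the form $w(1+o(1))$.

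\begin{prop}\label{prop:chart}
Let $f$ be parabolic of type $(\alpha,m)$. On some standard quadratic domain there is a chart $W=W_f=w(1+o(1))$ in which $f$ becomes
$$
F(W)=W+1+o(W^{-2}).
$$
\end{prop}

\begin{proof}
By \eqref{eq:type}, $\zeta\circ f-\zeta=(1+o(1))/(pw)$. Since $d\log w/d\zeta=p+o(1)$, the increment of $\log w$ is $(1+o(1))/w$. So in the chart $w$ the germ is
$$
w\mapsto w+u(w),\qquad u=1+o(1).
$$
By \eqref{eq:disc}, after shrinking the domain we may use Cauchy's estimates on the discs with center $w$ and radius $|w|/2$. They give $u'=o(w^{-1})$ and $u''=o(w^{-2})$. Take $C$ large and $s_0>C$ real, and define
$$
\Phi(w):=\int_{e^{s_0}}^{w}\frac{1+u'(v)/2}{u(v)}\,dv,\qquad\log w\in Q_C .
$$
Then $\Phi'=1+o(1)$ and $\Phi''=-u'/u^2+o(w^{-2})$. Cauchy's estimate for $\Phi'-1$ gives $\Phi'''=o(w^{-2})$. By Taylor's formula,
\begin{align*}
\Phi(w+u)-\Phi(w)&=u\,\Phi'+\tfrac12u^2\,\Phi''+o(w^{-2})\\
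&=\big(1+\tfrac12u'\big)-\tfrac12u'+o(w^{-2})=1+o(w^{-2}).
\end{align*}

It remains to show that $\Phi(w)=w(1+o(1))$, for then $W:=\Phi(w)$ is the required chart. Write $s=\log w$ and $\eta(s):=\Phi'(w)-1$. We may assume that $|\eta|\le1$ on $Q_C$. For $s=x+iy\in Q_{2C}$, we compute
$$
\Phi(w)-w=-e^{s_0}+\int_{s_0}^{s}\eta(\xi)e^{\xi}\,d\xi
$$
along the broken line with vertices $s_0$, $\frac x2$, $\frac x2+iy$, $x+iy$, which lies in $Q_C$. Since $|y|<x^2$, the first two segments contribute $O(x^2e^{x/2})$. The third contributes at most $e^x\sup_{\re\xi\ge x/2}|\eta(\xi)|$. Both quantities are $o(e^x)=o(|w|)$.
\end{proof}

\section{Proof of Theorem A: petals and Fatou coordinates}\label{sec:A}

We work in the chart $W$, and keep the same names for functions and sets in both charts. By Lemma~\ref{lem:dom}, $F$ is invertible, and $F^{-1}(W)=W-1+o(W^{-2})$. Fix $C\ge1$ so large that, for $\log W\in Q_C$, both compositions of $F$ and $F^{-1}$ are the identity and
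\begin{equation}\label{eq:F}
|F^{\pm1}(W)-(W\pm1)|\le|W|^{-2}.
\end{equation}

We identify the sheet $S_k:=\{|\arg W+k\pi|<\pi\}$ with the plane slit along the negative real half-axis for even $k$, and along the positive one for odd $k$. Let $d_k(W)$ be the distance from $W$ to the slit. Put
$$
U_k(r):=\{W\in S_k:\ d_k(W)>r\},\qquad r_k:=e^{3C\sqrt{1+|k|}}>20 .
$$
On $S_k$ we have $1+|\arg W|\le9(1+|k|)$, so \eqref{eq:F} holds on $U_k(r_k)$. On the other hand, every $W$ satisfies $|\arg W+k\pi|\le\pi/2$ for some $k$, and then $d_k(W)=|W|$ and $|k|\le|\arg W|$. Hence
\begin{equation}\label{eq:cover}
\{\log W\in Q_{3C+2}\}\subset\bigcup_{k\in\mathbb Z}U_k(4r_k).
\end{equation}
From now on, $\pm$ stands for the sign $(-1)^k$.

\medskip
\noindent\emph{Proof of statements (1) and (2).}

\emph{Step 1. The Fatou coordinates.} Let $W\in U_k(2r_k)$ and $d:=d_k(W)>40$. For $n\ge0$ we have $d_k(W\pm n)\ge d$. Comparison with an integral gives
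$$
\sum_{n\ge0}|W\pm n|^{-2}\le\sum_{n\in\mathbb Z}\max\big(d,|\re W+n|\big)^{-2}\le\frac4d+\frac1{d^2}\le\frac5d .
$$
A point within distance $1$ of $W\pm n$ lies in $U_k(r_k)$ and has modulus at least $|W\pm n|/2$. By \eqref{eq:F} and induction on $n$, all iterates $F^{\pm n}(W)$ are therefore defined, and
\begin{equation}\label{eq:orbit}
|F^{\pm n}(W)-(W\pm n)|\le\sum_{\nu=0}^{n-1}4\,|W\pm\nu|^{-2}\le\frac{20}d<1 .
\end{equation}
The terms of this sum bound the increments of the sequence $F^{\pm n}(W)\mp n$. So it converges locally uniformly on $U_k(2r_k)$, and
\begin{equation}\label{eq:Psi}
\Psi_k(W):=\lim_{n\to\infty}\big(F^{\pm n}(W)\mp n\big)\quad\text{satisfies}\quad|\Psi_k(W)-W|\le\frac{20}{d_k(W)}<1 .
\end{equation}
By construction, $\Psi_k(F(W))=\Psi_k(W)+1$ whenever $W$ and $F(W)$ lie in $U_k(2r_k)$.

\smallskip
\emph{Step 2. The petals.} Let $\tau\in U_k(3r_k)$. By \eqref{eq:Psi}, all solutions of $\Psi_k(W)=\tau$ lie in the disc $|W-\tau|<1$. By Rouch\'e's theorem there is exactly one, and it is simple. Thus $\Psi_k$ maps $V_k:=\Psi_k^{-1}\big(U_k(3r_k)\big)$ biholomorphically onto $U_k(3r_k)$, and
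\begin{equation}\label{eq:inv}
F\big(\Psi_k^{-1}(\tau)\big)=\Psi_k^{-1}(\tau+1)\qquad\text{if }\tau,\ \tau+1\in U_k(3r_k).
\end{equation}
Since $U_k(3r_k)$ is invariant under $\tau\mapsto\tau\pm1$, the domain $V_k$ is invariant under $F^{\pm1}$. Also $U_k(4r_k)\subset V_k\subset S_k$. We have $\arg W=-p\arg z+m\arg\zeta+o(1)$, so on $S_k$ the argument of $z$ is bounded and $\arg W=-p\arg z+o(1)$. Hence $V_k$ is a $k$-petal. The remaining claims of (1) follow from \eqref{eq:cover} and \eqref{eq:orbit}, and $\Psi_k\sim W\sim w$ by \eqref{eq:Psi}.

\smallskip
\emph{Step 3. Uniqueness.} Let $\Psi$ be a Fatou coordinate on $k$-sectors. For large $r$, the function $\Psi\circ\Psi_k^{-1}(\tau)-\tau$ is holomorphic, $1$-periodic and of polynomial growth on the half-plane $\pm\re\tau>r$. It is therefore a holomorphic function of $t=e^{2\pi i\tau}\in\mathbb C^*$, bounded by a power of $2+\big|\log|t|\big|$. Its singularities at $0$ and $\infty$ are removable, so it is constant. By the identity theorem, $\Psi-\Psi_k$ is constant on $k$-sectors.
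\hfill$\Box$

\medskip
\noindent\emph{Proof of statement (3).} If $\varphi$ is such a solution, then $\Psi_k^f\circ\varphi$ is a Fatou coordinate of $g$ on $k$-sectors. By (2), it equals $\Psi_k^g+c$ for some $c$.

Conversely, let $c\in\mathbb C$. Increasing $C$ only restricts the functions \eqref{eq:Psi}. So we may take the same $C$ for $f$ and $g$, with $r_0>|c|+2$. We read $\varphi=(\Psi_k^f)^{-1}\circ(\Psi_k^g+c)$ in the chart $W_g$ at the source and $W_f$ at the target, and call the resulting map $G_k$. By \eqref{eq:Psi}, it is defined on $U_k(4r_k)$, and
\begin{equation}\label{eq:G}
|G_k(W)-W|\le|c|+2,\qquad W\in U_k(4r_k).
\end{equation}
By \eqref{eq:inv}, $f\circ\varphi=\varphi\circ g$ on $k$-sectors. By \eqref{eq:G} and Proposition~\ref{prop:chart},
\begin{equation}\label{eq:tangent}
\log W_f\circ\varphi=\log W_g+o(1)=\log W_f+o(1).
\end{equation}
By Lemma~\ref{lem:dom}\,(2), the inverse of $\zeta\mapsto\log W_f$ has a bounded derivative. Hence \eqref{eq:tangent} gives $\zeta\circ\varphi=\zeta+o(1)$, that is, $\varphi(z)=z+o(z)$.
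\hfill$\Box$

\section{Proof of Theorem B: horn maps and gluing of conjugacies}\label{sec:B}

Put
$$
T_k:=\Psi_{k-1}\circ\Psi_k^{-1},\qquad e_k(\tau):=e^{(-1)^k2\pi i\tau},\qquad H_{2j-1}:=h_0^j,\qquad H_{2j}:=h_\infty^j .
$$
Then \eqref{eq:horn} reads $H_k\circ e_k=e_k\circ T_k$. With $\lambda_{2j}:=a_j$ and $\lambda_{2j-1}:=b_j$, relation \eqref{eq:equiv} reads
\begin{equation}\label{eq:lambda}
H_k^f(t)=\lambda_{k-1}H_k^g(\lambda_kt),\qquad k\in\mathbb Z .
\end{equation}
Replacing each $\Psi_k$ by $\Psi_k+c_k$ replaces $T_k(\tau)$ and $H_k(t)$ by
\begin{equation}\label{eq:change}
T_k(\tau-c_k)+c_{k-1}\quad\text{and}\quad\lambda_{k-1}H_k(\lambda_kt),\qquad\text{where }\lambda_k=e_k(-c_k).
\end{equation}
By Theorem~A\,(2), condition (b) therefore does not depend on the choice of Fatou coordinates. We use the coordinates \eqref{eq:Psi} for both germs.

\medskip
\noindent\emph{Proof of statement (1).} The intersection $S_k\cap S_{k-1}$ is the half-plane $\pm\im W>0$, and there $d_k,d_{k-1}\ge|\im W|$. So $T_k$ is holomorphic on the half-plane $\pm\im\tau>y_k:=3\max(r_k,r_{k-1})$. By \eqref{eq:inv} and \eqref{eq:Psi},
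\begin{equation}\label{eq:T}
T_k(\tau+1)=T_k(\tau)+1,\qquad T_k(\tau)-\tau\to0\ \text{ as }\pm\im\tau\to+\infty .
\end{equation}
Hence $H_k$ is well defined and holomorphic for $0<|t|<e^{-2\pi y_k}$, and $H_k(t)/t\to1$ as $t\to0$. It extends to $0$ with $H_k(0)=0$ and $H_k'(0)=1$. The formula for $r_k$ gives \eqref{eq:radii}.
\hfill$\Box$

\medskip
\noindent\emph{Proof of statement (2).} Assume (a). By Theorem~A\,(3), $\Psi_k^f\circ\varphi=\Psi_k^g+c_k$ on $k$-sectors, for some constants $c_k$. We compare these identities for $k$ and $k-1$ on the overlap of a $k$-sector and a $(k-1)$-sector. This gives $T_k^f(\tau)=T_k^g(\tau-c_k)+c_{k-1}$ for large $\tau\in\pm i\mathbb R_+$, and hence on a half-plane. By \eqref{eq:change}, relation \eqref{eq:lambda} holds.

Assume now \eqref{eq:lambda}. The derivatives at $t=0$ give $\lambda_{k-1}\lambda_k=1$ for all $k$. Choose $c$ with $\lambda_0=e_0(-c)$. Then $\lambda_k=e_k(-c)$ for \emph{all} $k$. So $T_k^f(\tau+c)-T_k^g(\tau)-c$ is an integer when $\pm\im\tau$ is large. By \eqref{eq:T}, this integer is zero:
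\begin{equation}\label{eq:TT}
T_k^f(\tau+c)=T_k^g(\tau)+c .
\end{equation}

Consider the maps $G_k$ from \eqref{eq:G}, all formed with this one constant $c$. When $\pm\im W$ is large, \eqref{eq:TT} gives
$$
\Psi_{k-1}^f\circ G_k=T_k^f\circ(\Psi_k^g+c)=T_k^g\circ\Psi_k^g+c=\Psi_{k-1}^g+c,
$$
that is, $G_k=G_{k-1}$. The set $U_k(4r_k)\cap U_{k-1}(4r_{k-1})$ is connected. Indeed, it contains a half-plane $\pm\im W>y$, and each of its points can be moved vertically into this half-plane without decreasing $d_k$ or $d_{k-1}$. Thus $G_k=G_{k-1}$ on the whole intersection. Non-consecutive sheets are disjoint. By \eqref{eq:cover} and \eqref{eq:G}, the maps $G_k$ glue to one holomorphic map $G$ on $\{\log W\in Q_{3C+2}\}$, with $|G(W)-W|\le|c|+2$.

By Lemma~\ref{lem:dom}, $\varphi:=W_f^{-1}\circ G\circ W_g$ is a germ of a diffeomorphism of a standard quadratic domain. Estimate \eqref{eq:tangent} is now uniform, so $\varphi(z)=z+o(z)$ uniformly. The equality $f\circ\varphi=\varphi\circ g$ holds on a sector, and hence on a standard quadratic domain. This proves (a).

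The last assertion of Theorem~B follows, since a normalized parabolic generalized Dulac germ of formal class $(2,m,\rho)$ is parabolic of type $(2,m)$.
\hfill$\Box$

\begin{obs}[Symmetry of horn maps]
Suppose that $f$ preserves the ray $\arg z=0$. Since the base point of $\Phi$ is real, $W_f$ and $F$ commute with complex conjugation. By \eqref{eq:Psi}, $\Psi_{-k}(\overline W)=\overline{\Psi_k(W)}$, so $T_{1-k}^{-1}(\tau)=\overline{T_k(\overline\tau)}$. For $k=2j$, we get $(h_0^{1-j})^{-1}(t)=\overline{h_\infty^j(\overline t)}$, which is \cite[Proposition~9.2]{MR}.
\end{obs}

\section{Appendix}

We show that, for a generalized Dulac germ, the coordinates \eqref{eq:Psi} have the \emph{integral asymptotic expansion} of \cite[Theorem~A\,(2)]{MR}. Here we follow the scheme of \cite{MRRZ2,MR}. We fix $k$. All functions and estimates are considered on $k$-sectors.

For a holomorphic function $R\sim\sum_{n\ge0}a_n\bl^n$, put $E_n(R):=\bl^{-n}\big(R-\sum_{i<n}a_i\bl^i\big)$. The expansion is \emph{$\log$-Gevrey of order $r$} \cite[Definition~4.1]{MR} if
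$$
|E_n(R)|\le Kr^{-n}(\log n)^ne^{-n/\log n},\qquad n\ge2,
$$
where $K$ depends on the sector. Let $\mathcal K$ be the set of functions $\bl^\nu R$, $\nu\in\mathbb Z$, where $R$ has a real $\log$-Gevrey expansion of some order $r>p/2$. A hat denotes the expansion in powers of $\bl$. The expansion required of a generalized Dulac germ is
$$
f(z)-z\sim\Delta:=\sum_{i\ge1}z^{\alpha_i}R_i,\qquad R_i\in\mathcal K,\qquad\alpha=\alpha_1<\alpha_2<\dots\to+\infty,
$$
where the $n$-th remainder is $o(z^{\alpha_n+\delta_n})$ for some $\delta_n>0$, and $\alpha_i$, $\widehat R_i$ do not depend on $k$. We put $\widehat f:=z+\sum z^{\alpha_i}\widehat R_i$. Note that $\widehat R_1=-\bl^m+\dots\ne0$.

\begin{lem}\label{lem:K}
The set $\mathcal K$ is a ring, closed under $D:=z\frac d{dz}$. Its elements with non-zero expansion are invertible. These operations commute with taking expansions.
\end{lem}

\begin{proof}
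A factor $e^{o(n)}$ is absorbed by an arbitrarily small decrease of $r$. So we may write the bounds as $|E_n(R)|\le Kr^{-n}M_n$, $n\ge0$, where $M_n:=\log^n(n+2)$. For the same reason, the shift of $n$ caused by a factor $\bl^\nu$ is harmless. Note that $|a_n|\le\sup|E_n(R)|$. The numbers $\mu_{n,i}:=M_iM_{n-i}/M_n$ are at most $1$, and tend to $0$ as $n\to\infty$ for fixed $i\ge1$. If $S\sim\sum b_n\bl^n$, then, since $D\bl=\bl^2$,
\begin{align*}
E_n(RS)&=R\,E_n(S)+\sum_{i=1}^nb_{n-i}E_i(R),\\
E_n(DR)&=(n-1)a_{n-1}+n\bl\,E_n(R)+DE_n(R).
\end{align*}
The first identity gives the bounds for products. The second, with Cauchy's estimate in the logarithmic chart, gives them for derivatives.

Let $a_0\ne0$ and $S=1/R$, so that $E_n(RS)=0$ for $n\ge1$. On a fixed sector, the numbers $\sigma_n:=r^nM_n^{-1}\sup|E_n(S)|$ then satisfy $\sigma_n\le K'\sum_{i=1}^n\mu_{n,i}\sigma_{n-i}$. For every $q>1$, we have $\sum_{i=1}^n\mu_{n,i}q^{-i}\to0$ by dominated convergence. By induction, $\sigma_n=O(q^n)$, and so $S\in\mathcal K$.
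\end{proof}

\begin{prop}[Integral asymptotic expansion]
Let $f$ be a normalized parabolic generalized Dulac germ. There are exponents $-p=\beta_1<\beta_2<\dots\to+\infty$ and functions $Y_i\in\mathcal K$ such that $\widehat\Psi:=\sum_i\int z^{\beta_i-1}\widehat Y_i\,dz$ is independent of $k$ and solves $\widehat\Psi\circ\widehat f=\widehat\Psi+1$. Moreover, there is a constant $c$ such that, for every $N>0$,
$$
\Psi_k=c+A_N+O(z^N),\qquad A_N:=\sum_{\beta_i\le N}\int_*^zz^{\beta_i-1}Y_i\,dz .
$$
The base point $*$ is $0$ if $\beta_i>0$, and a fixed point near $0$ on the axis of the petal otherwise.
\end{prop}

\begin{proof}
Consider formal sums $\sum z^\beta B_\beta$, $B_\beta\in\mathcal K$, with finitely many exponents below any bound. By Lemma~\ref{lem:K}, they form a differential ring in which $\Delta$ is invertible. By Taylor's formula, the Abel equation for the derivative $Y=\Psi'$ is
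\begin{equation}\label{eq:formal}
Y+LY=\frac1\Delta,\qquad LY:=\sum_{n\ge1}\frac{\Delta^n}{(n+1)!}\,\frac{d^nY}{dz^n}.
\end{equation}
The operator $L$ raises exponents by at least $p$. So \eqref{eq:formal} has the unique solution $Y=\sum_{n\ge0}(-L)^n(1/\Delta)$, which we write as $\sum z^{\beta_i-1}Y_i$. Taking expansions of the coefficients gives the claims on $\widehat\Psi$.

Let $\delta:=A_N\circ f-A_N-1$. In Taylor's formula for $A_N\circ f-A_N$, the remainder after $n$ terms is $O(z^{(n-1)p})$. Hence $\delta$ has the expansion $\Delta\cdot(1+L)(A_N'-Y)$, whose exponents all exceed $N+p$. Since $|z|=|W|^{-1/p+o(1)}$, we get $\delta=O(W^{-1-\gamma})$ for some $\gamma>N/p$.

By \eqref{eq:orbit}, the orbits $F^{\pm n}(W)$ that start in a small $k$-sector stay in a slightly larger one, and $|F^{\pm n}(W)|\ge\varepsilon(|W|+n)$ for some $\varepsilon>0$. Put $B:=\sum_{n\ge0}\delta\circ F^n$ for even $k$, and $B:=-\sum_{n\ge1}\delta\circ F^{-n}$ for odd $k$. Then $B=O(W^{-\gamma})=O(z^N)$ and $B\circ F-B=-\delta$. So $A_N+B$ is a Fatou coordinate, and $\Psi_k=c_N+A_N+B$ by Theorem~A\,(2). Finally, $A_{N'}-A_N\to0$ as $z\to0$ for all $N,N'>0$, so $c_N$ does not depend on $N$.
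\end{proof}

\end{document}
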